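\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algorithm}{Algorithm}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}

\title{Boosted Stumps Adapt to Sparsity under Every Smoothed Design,\\ and Greedy Forests Do Not}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study regression on $d$ arbitrarily correlated binary features, of which only $r$ are relevant. Existing guarantees for greedy trees require a structural condition such as submodularity, additivity or a margin between relevant and irrelevant features. We replace these conditions by smoothing: an adversary chooses the function and the design, and each feature is then resampled, with a small probability, from a coin of random bias. We prove that a tree whose splits are proposed by gradient boosting with stumps attains the minimax mean squared error $O(\log(d)/n)$ in time $O(nd)$, for every fixed $r$, every $r$-sparse function and every design. The guarantee extends to approximately sparse functions. Once the effects exceed the detection threshold, the predictions are asymptotically normal with the oracle variance. In the same model, Breiman's algorithm fails: there are designs on which its trees and forests need $\exp(d^{\Omega(1)})$ leaves to learn the exclusive-or of two bits, even when given the exact splitting criterion.
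\end{abstract}

\section{Introduction}

Regression trees \cite{BFOS84} and random forests \cite{Bre01} are valued for their ability to ignore irrelevant features. Syrgkanis and Zampetakis \cite{SZ20} gave a finite sample account of this ability for $d$ binary features, of which $r$ are relevant. They proved slow rates when the explained variance is approximately submodular. They proved fast rates and asymptotic normality when every relevant feature beats every irrelevant one by a fixed margin at every step. Later analyses assume additivity \cite{KT24}, a sufficient impurity decrease \cite{CVFL22,MW23}, or a uniform design and a staircase of interactions \cite{TKB24}. Each condition restricts the function or the way it interacts with the design. The basic question remains: can a greedy tree method learn an \emph{arbitrary} sparse function of \emph{arbitrarily correlated} features?

In the worst case no efficient method is expected to do so. The problem contains the junta problem, for which the best known algorithms take time $d^{\Omega(r)}$ \cite{MOS04,Val15} and there is cryptographic evidence of hardness \cite{Var26}. Smoothed analysis \cite{ST04} asks whether such hard instances survive a small random perturbation. For independent features they do not \cite{KT08,KST09}, and greedy trees then learn every Boolean junta \cite{BDM20}. These results use the fact that irrelevant features are uncorrelated with the response. Kalai, Samorodnitsky and Teng \cite{KST09} asked what can be done beyond product distributions.

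In this work we let the design be any distribution on $\{0,1\}^d$. We perturb it by resampling each feature with probability $\rho$ from a coin whose bias is drawn once at random. For small $\rho$ this leaves the correlations almost intact. A feature may have many near duplicates, the covariance matrix may have an eigenvalue of order $d$, and almost all irrelevant features may predict the response better than any relevant one.

Our first result is that ordinary gradient boosting with stumps \cite{Fri01} sees through these correlations (Theorem~\ref{thm:screen}). It ranks any given feature with a non-negligible average effect among its top $K$ features. Neither $K$ nor the number of rounds depends on $d$ or on the design, and $O(\log d)$ samples suffice. This holds although the boosted model is linear and the target may be a pure interaction. Using these rankings to propose the splits of a tree, we obtain the rate $\log(d)/n$ in time linear in the size of the data (Theorem~\ref{thm:main}). No submodularity, heredity, margin or minimum effect size is assumed, and sparsity may be approximate. We also obtain confidence bands, and normal intervals with the oracle variance and without honesty (Theorem~\ref{thm:normal}).

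Our second result is that Breiman's algorithm has no such guarantee (Theorem~\ref{thm:lower}). For a suitable design, its forests have constant error on the exclusive-or of two bits unless their trees have $\exp(d^{\Omega(1)})$ leaves. So the theorem of \cite{BDM20} does not extend to correlated features, and the two methods are exponentially separated.

Both results turn on the same issue. A greedy algorithm chooses features after the perturbation is drawn, and these choices can undo the perturbation. Our hard design makes Breiman's algorithm do exactly that. To show that boosting cannot be misled in this way, we compare three runs at three values of the bias of one feature. A second difference of the three runs cancels the contribution of all other features and leaves a multiple of the average effect of that feature. The runs may select entirely different features, but at a typical time each residual is nearly orthogonal to all three fitted models. This avoids any union bound over the selected features.

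The positive results have a price in $r$. For the worst designs, the constant in front of $\log(d)/n$ is doubly exponential in $r\log r$. It is singly exponential if the regressions of the features on each other have bounded $\ell_1$ norm, or if one allows $\mathrm{poly}(d)$ samples. The running time has a further factor $2^{O(r^2\log r)}$. We do not know whether these dependences are necessary.

The closest earlier result is that of Chandrasekaran and Klivans \cite{CK25}. They learn Boolean juntas under Markov random fields of bounded width and low degree whose external field is perturbed. Their algorithm conditions on the neighbors of each feature in the dependency graph, which must be given or learned first. Their dependence on $r$ is better than ours and their perturbation is different, but our designs need no graphical structure. Random shifts of independent inputs are studied in \cite{CMM25}. Blanc, Lange, Qiao and Tan \cite{BLQT21} showed that greedy trees fail under smoothed product designs for shallow decision trees and for approximate juntas. We borrow their device of offering useless splits with slightly larger gain, but our target is exactly $2$-sparse. Our Lemma~\ref{lem:anti} adapts the anti-concentration bound of \cite{KT08}. The observation that a greedy fit has times at which its $\ell_1$ norm times its residual correlation is small goes back to Jones \cite{Jon87}. Classical guarantees for boosting \cite{Buh06} and marginal screening \cite{FL08} in high dimensions assume a linear model. For general sparse functions, the known selection procedures assume a regular design and either non-vanishing derivatives or an exhaustive search \cite{LW08,CD12}.

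\section{Model and Preliminaries}

\begin{definition}[\textsc{Smoothed Design}]
Fix any distribution $\calD_0$ on $\{0,1\}^d$, with $d\ge2$, and a rate $\rho\in(0,1]$. Draw $p$ uniformly from $[1/4,3/4]^d$, once. A sample $x\sim\calD_p$ is generated by drawing $z\sim\calD_0$ and then, independently for each $j$, setting $x_j=z_j$ with probability $1-\rho$ and drawing $x_j$ from $\mathrm{Bernoulli}(p_j)$ otherwise.
\end{definition}

When $\calD_0$ is a product distribution and $\rho=4c$, this is the $c$-smoothed model of \cite{KST09}. We observe $n$ independent pairs $(x,y)$ with $x\sim\calD_p$ and $y=m(x)+\xi$. The target $m$ takes values in $[-1/2,1/2]$. The noise $\xi\in[-1/2,1/2]$ has mean zero and is independent of $x$. Both $m$ and $\calD_0$ are fixed before $p$ is drawn, and the learner sees none of $\calD_0$, $p$ and $z$. Unmarked expectations are taken with $p$ fixed. We use $\delta$ for a failure probability over $p$ and $\zeta$ for one over the sample, both in $(0,1/2)$. The letters $c$ and $C$ denote positive absolute constants.

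A \emph{cell} of $S\subseteq[d]$ is a set of the form $\{x:x_S=a\}$. Put $\kappa=\rho/8$.

\begin{lemma}\label{lem:basic}
For every $p$ the following hold.
\begin{enumerate}
\item $\Prob(x_j=b\mid x_{-j})\ge\rho/4$ for $b\in\{0,1\}$. Hence every cell of $S$ has probability between $(\rho/4)^{|S|}$ and $(1-\rho/4)^{|S|}$.
\item $\Var(w\cdot x)\ge\kappa\|w\|_2^2$ for all $w\in\mathbb R^d$.
\item Given a cell of $S$, the vector $x_{-S}$ follows a smoothed design with rate $\rho$ and biases $p_{-S}$, whose base distribution depends on $p$ only through $p_S$.
\end{enumerate}
\end{lemma}
\begin{proof}
Given $z$, the coordinates of $x$ are independent with means $(1-\rho)z_j+\rho p_j\in[\rho/4,1-\rho/4]$. This gives the first two claims. In the third, the base distribution is the law of $z_{-S}$ given the cell.
\end{proof}

\begin{definition}[\textsc{Effects and Sparsity}]
Let $\partial_im(x)$ be the change in $m$ when $x_i$ goes from $0$ to $1$. The \emph{maximal effect} of feature $i$ is $\beta_i(m)=\max_x|\partial_im(x)|$, and its \emph{average effect} is $\tau_i(m)=\E\,\partial_im(x)$. The feature is \emph{relevant} if $\beta_i(m)>0$. The function $m$ is \emph{$r$-sparse} if at most $r$ features are relevant.
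\end{definition}

The next quantity is used only to improve constants.

\begin{definition}[\textsc{Width}]\label{def:width}
Let $u^{(i)}$ minimize $\Var(u\cdot x)$ subject to $u_i=1$, and put $\Gamma_i=\|u^{(i)}\|_1$. Let $\Gamma$ be the largest value of $\Gamma_i$ over all conditional designs given a cell of some $S$ with $|S|<r$, and over all $i\notin S$. By Lemma~\ref{lem:basic}, $\kappa\|u^{(i)}\|_2^2\le1/4$, so $\Gamma^2\le2d/\rho$ always holds.
\end{definition}

As in \cite{SZ20}, the \emph{level-split tree} $m_n(\cdot\,;S)$ predicts the average response in each cell of $S$. We let it predict $0$ in empty cells. Its training mean squared error is $L_n(S)$. Its population counterparts are $m_S=\E[m\mid x_S]$ and $\bar L(S)=\E(m-m_S)^2$.

\section{Consistency of Boosted Stumps for Sparse Functions}

Least squares boosting with stumps starts from the mean response. In each round it fits a CART tree of depth one to the residuals and adds $\nu$ times that tree to the model. On binary features the model is always linear, so the method takes the following form. Here $\hat h$ is the vector of empirical covariances between $y$ and the features, and $\hat\Sigma$ is the empirical covariance matrix of the features.

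\begin{algorithm}[Screening by boosted stumps]\label{alg:screen}
The inputs are a sample, integers $M$ and $K$, and a learning rate $\nu\in(0,1]$. Put $T=M^2$ and $w_0=0$.
\begin{enumerate}
\item For $t=0,\dots,T-1$, let $\hat a_t=\hat h-\hat\Sigma w_t$. Choose $j$ maximizing the CART gain $\hat a_{t,j}^2/\hat\Sigma_{jj}$, and set $w_{t+1}=w_t+\nu(\hat a_{t,j}/\hat\Sigma_{jj})e_j$.
\item Give feature $j$ the importance $I_j=\sum_{t=M}^T\omega_tw_{t,j}^2$, where $\omega_t\propto1/t$ and $\sum_{t=M}^T\omega_t=1$.
\item Return the $K$ most important features, or all features if there are fewer than $K$.
\end{enumerate}
Ties are broken arbitrarily and $0/0=0$.
\end{algorithm}

Our screening theorem does not assume sparsity.

\begin{theorem}\label{thm:screen}
Fix $\calD_0$, $m$, a feature $i$, numbers $s>0$ and $\tau_0\in(0,1)$, and the inputs $M,K,\nu$. Put
\[
\gamma=\rho^2\tau_0\delta^2/16,\qquad \Theta=C/(\nu\kappa\gamma^4).
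\]
With probability at least $1-\delta$ over $p$, the following holds. If
\[
\Var(m)\le s^2,\qquad|\tau_i(m)|\ge\tau_0s,\qquad K\ge\Theta,\qquad M\ge\min\{e^\Theta,\Gamma_i^2\Theta\},
\]
and $n\ge CM^4\log(d/\zeta)/(\kappa\min\{s,1\})^2$, then Algorithm~\ref{alg:screen} returns $i$ with probability at least $1-\zeta$.
\end{theorem}

A weak feature can be hidden by strong ones, because the theorem compares its effect with $\Var(m)$. We therefore repeat the screening inside cells, where the strong features are fixed.

\begin{algorithm}[Level-split tree with boosted proposals]\label{alg:tree}
The inputs are a sample, integers $r,M,K$ and a penalty $\Lambda$. Put $\calS_0=\{\emptyset\}$.
\begin{enumerate}
\item For $k=1,\dots,r$, do the following. For each $S\in\calS_{k-1}$ and each nonempty cell of $S$, run Algorithm~\ref{alg:screen} with $\nu=1$ on the samples in that cell and the features outside $S$. Put $S\cup\{j\}$ in $\calS_k$ for every returned $j$.
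\item Let $\hat S$ minimize $L_n(S)+3\Lambda|S|$ over $\calS_0\cup\dots\cup\calS_r$. Return $\hat m=m_n(\cdot\,;\hat S)$.
\end{enumerate}
\end{algorithm}

We can now state the main result. It is proved in Appendix~\ref{app:main}.

\begin{theorem}\label{thm:main}
There are absolute constants $C_0$ and $C$ for which the following holds. Let $r\ge1$ and
\[
Q=(2r/\rho)^r/\delta,\qquad K=\lceil Q^{C_0}\rceil,\qquad\Lambda=C_0\,r2^r\log(d/\zeta)/n.
\]
Fix any $\calD_0$, any target $m$, any $r$-sparse $m^*:\{0,1\}^d\to[-1/2,1/2]$ and an integer $M$. With probability at least $1-\delta$ over $p$, if
\begin{equation}\label{eq:M}
M\ge\min\{\exp(Q^{C_0}),\ \Gamma^2Q^{C_0}\},
\end{equation}
then for every $n$ the output of Algorithm~\ref{alg:tree} satisfies, with probability at least $1-\zeta$,
\[
\E_x\big(\hat m(x)-m(x)\big)^2\le Q^C\left(\E_x\big(m(x)-m^*(x)\big)^2+\frac{M^4\log(d/\zeta)}{n}\right).
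\]
The algorithm uses $Q^{O(r)}M^2nd$ arithmetic operations.
\end{theorem}

The choice $M=\lceil\exp(Q^{C_0})\rceil$ works for every design and does not depend on $d$. For fixed $r,\rho,\delta$ and an $r$-sparse target, it gives error $O(\log(d/\zeta)/n)$ in time $O(nd)$. The order $\log(d)/n$ is the usual minimax cost of variable selection, already for $r=1$; see \cite{YT15}. The choice $M=\lceil2dQ^{C_0}/\rho\rceil$ also works for every design, and makes the sample size polynomial in $d$ and $Q$.

\subsection{Confidence Bands and Asymptotic Normality}

The same tree supports inference without sample splitting. Let $\hat N(x)$ be the number of samples in the leaf containing $x$, let $\sigma^2=\Var(\xi)$, and let $\Phi$ be the standard normal distribution function.

\begin{theorem}\label{thm:normal}
In Theorem~\ref{thm:main}, let $m=m^*$ have relevant set $R\neq\emptyset$. For the same $p$, and under \eqref{eq:M}, the following hold with $b_n^2=Q^CM^4\log(d/\zeta)/n$.
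\begin{enumerate}
\item With probability at least $1-\zeta$, $\max_x|\hat m(x)-m(x)|\le b_n$.
\item If $\beta_i(m)\ge b_n$ for all $i\in R$, then $\hat S=R$ with probability at least $1-\zeta$. If also $\sigma>0$, then for every $x$,
\[
\sup_t\left|\Prob\left(\sqrt{\hat N(x)}\;\frac{\hat m(x)-m(x)}{\sigma}\le t\right)-\Phi(t)\right|\le2\zeta+\frac{C(4/\rho)^{r/2}}{\sigma\sqrt n}.
\]
\end{enumerate}
\end{theorem}

The variance in the second part is that of an oracle that knows $R$. The proof is in Appendix~\ref{app:normal}.

\subsection{Boosted Stumps in the Population Model}\label{sec:pop}

This section contains the core of the proof, which involves no sampling. We rescale so that $s=1$; the boundedness of $m$ is not used here. Let $h=\Cov(m(x),x)\in\mathbb R^d$ and $\Sigma=\Cov(x)$.

\begin{definition}[\textsc{Admissible Path}]
A sequence $w_0,\dots,w_T$ is \emph{admissible} if each $w_t$ has at most $t$ nonzero entries, $\Var(w_t\cdot x)\le6$ for all $t$, and
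\[
\sum_{t=0}^T\|h-\Sigma w_t\|_\infty^2\le3/\nu.
\]
\end{definition}

Lemma~\ref{lem:path} shows that boosting produces such a path. We use nothing else about the greedy rule. By Lemma~\ref{lem:basic}, an admissible path has $\|w_t\|_2^2\le6/\kappa$, and therefore
\begin{equation}\label{eq:norms}
\|w_t\|_1\le B_t:=\sqrt{6t/\kappa},\qquad\sum_jI_j\le6/\kappa.
\end{equation}
So few features are important. We must show that feature $i$ is one of them.

\begin{lemma}\label{lem:onebias}
Fix $p_{-i}$ and write $q=p_i$. Then $\tau_i(m)$, $u^{(i)}$ and all entries of $\Sigma(q)$ other than $\Sigma_{ii}$ are independent of $q$. For $j\ne i$, $h_j(q)$ is affine in $q$. Finally, $h_i(q)$ is a polynomial of degree at most two whose coefficient of $q^2$ is $-\rho^2\tau_i(m)$.
\end{lemma}
\begin{proof}
Write $m=m_0+x_i\Delta$, where $m_0$ and $\Delta=\partial_im$ are functions of $x_{-i}$. The law of $(z,x_{-i})$ does not involve $q$, and $\E[x_i\mid z,x_{-i}]=\pi+\rho q$ with $\pi=(1-\rho)z_i$. Hence, for $j\neq i$,
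\begin{align*}
\Sigma_{ij}&=\Cov(\pi,x_j),\qquad h_j=\Cov\big(m_0+(\pi+\rho q)\Delta,\ x_j\big),\\
h_i&=\E[(m_0+\Delta)(\pi+\rho q)]-\E[m_0+(\pi+\rho q)\Delta]\,(\E\pi+\rho q).
\end{align*}
The minimizer $u^{(i)}$ does not depend on $\Sigma_{ii}$.
\end{proof}

\begin{theorem}\label{thm:pop}
Fix $p_{-i}$ such that $|\tau_i(m)|\ge\tau_0$ and $M\ge\min\{e^\Theta,\Gamma_i^2\Theta\}$. Call $q\in[1/4,3/4]$ \emph{bad} if, at $p_i=q$, we have $\Var(m)\le1$ and some admissible path has $I_i<\gamma^2/4$. Then the bad set has length at most $\delta/2$.
\end{theorem}
\begin{proof}
The bad set is semialgebraic, jointly in $p$, and so measurable. Put $\ell=\delta/4$, so that $\gamma=\rho^2\tau_0\ell^2$. A set of length more than $2\ell$ contains points $q_1<q_2<q_3$ with gaps at least $\ell$. Suppose that three such points are bad, and let $(w_t^{(k)})_t$ be a path witnessing this at $q_k$.

\emph{A second difference.} The numbers $1/\prod_{l\ne k}(q_k-q_l)$ are the weights of the second divided difference, and their absolute values sum to at most $2/\ell^2$. Normalizing them gives $\alpha_1,\alpha_2,\alpha_3$ with
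\[
\sum_k|\alpha_k|=1,\qquad\sum_k\alpha_k=\sum_k\alpha_kq_k=0,\qquad\sum_k\alpha_kq_k^2\ge\ell^2/2.
\]
By Lemma~\ref{lem:onebias}, $\sum_k\alpha_kh(q_k)=-De_i$ for a number $D$ with $2|D|\ge\gamma$.

Fix $t\in[M,T]$. Let $a^{(k)}=h(q_k)-\Sigma(q_k)w_t^{(k)}$, and put
\[
\lambda_t=\sum_k|\alpha_k|\,\|a^{(k)}\|_\infty,\qquad b_t=\sum_k|\alpha_k|\,|w^{(k)}_{t,i}|.
\]
Let $v$ be $\sum_k\alpha_kw_t^{(k)}$ with its $i$th coordinate set to zero. On vectors whose $i$th coordinate is zero, $\Sigma(q)$ does not depend on $q$. Therefore
\begin{equation}\label{eq:key}
\sum_k\alpha_ka^{(k)}=-De_i-\Sigma v-\sum_k\alpha_kw_{t,i}^{(k)}\,\Sigma(q_k)e_i.
\end{equation}
The left side has sup norm at most $\lambda_t$.

\emph{Two consequences.} Let $\varsigma^2=v^\top\Sigma v$. By Cauchy--Schwarz, $|v^\top\Sigma e_i|\le\varsigma/2$. The inner product of \eqref{eq:key} with $v$ gives $\varsigma^2\le B_t\lambda_t+b_t\varsigma/2$, and so $\varsigma\le b_t/2+\sqrt{B_t\lambda_t}$. The $i$th coordinate of \eqref{eq:key} gives $|D|\le\lambda_t+\varsigma/2+b_t/4$. Each entry of $a^{(k)}$ is the covariance of a residual with a bit, so $\lambda_t\le(1+\sqrt6)/2\le B_t$. Combining these bounds,
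\begin{equation}\label{eq:one}
\gamma\le b_t+3\sqrt{B_t\lambda_t}.
\end{equation}
Next let $u=u^{(i)}$. The vector $\Sigma(q)u$ vanishes off coordinate $i$, where it equals $\Var(u\cdot x)\le1/4$. The inner product of \eqref{eq:key} with $u$ gives $|D|\le\Gamma_i\lambda_t+b_t/4$, and so
\begin{equation}\label{eq:two}
\gamma\le b_t+2\Gamma_i\lambda_t.
\end{equation}

\emph{Averaging over time.} Admissibility and convexity give $\sum_t\lambda_t^2\le3/\nu$. We have $\omega_t=1/(tH)$ with $H=\sum_{t=M}^{M^2}1/t\ge\log M\ge1$. By Cauchy--Schwarz,
\[
\sum_t\omega_tB_t\lambda_t\le\sqrt{\frac{18}{\nu\kappa\log M}},\qquad\sum_t\omega_t\lambda_t\le\sqrt{\frac6{\nu M}}.
\]
If $M\ge e^\Theta$, average \eqref{eq:one} and use the concavity of the square root. If $M\ge\Gamma_i^2\Theta$, average \eqref{eq:two}. In both cases the second term contributes at most $\gamma/2$, provided the constant in $\Theta$ is large. Hence
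\[
\frac\gamma2\le\sum_t\omega_tb_t\le\max_k\Big(\sum_t\omega_t\big(w_{t,i}^{(k)}\big)^2\Big)^{1/2}<\frac\gamma2,
\]
a contradiction.
\end{proof}

It remains to see that relevant features of a sparse function have a non-negligible average effect. We apply the following lemma to $g=\partial_im^*$.

\begin{lemma}\label{lem:anti}
Let $g$ be a fixed $r$-sparse function. For every $\calD_0$, with probability at least $1-\delta$ over $p$,
\[
|\E g(x)|\ge\frac{\delta^2}3\Big(\frac\rho{108r}\Big)^r\|g\|_\infty.
\]
\end{lemma}
\begin{proof}
Assume $g\neq0$ and write it as a multilinear polynomial $\sum_Vg_V\prod_{j\in V}x_j$. Choose $V$ maximizing $(3r)^{|V|}|g_V|$. Since $(1+1/(3r))^r\le3/2$,
\[
\|g\|_\infty\le\tfrac32(3r)^{|V|}|g_V|,\qquad\sum_{V'\supsetneq V}|g_{V'}|\le\tfrac12|g_V|.
\]
So on $[0,1]^d$ the mixed derivative $\partial_Vg$ has constant sign and absolute value at least $|g_V|/2$.

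The function $P(p)=\E g(x)=\E_z\,g((1-\rho)z+\rho p)$ is multilinear in at most $r$ variables. Its mixed derivative $\partial_VP$ has constant sign and absolute value at least $\rho^{|V|}|g_V|/2$. The integral of $\partial_VP$ over $[1/4,3/4]^V$ is a signed sum of $2^{|V|}$ values of $P$. Thus the maximum $P^*$ of $|P|$ on $[1/4,3/4]^d$ satisfies
\[
P^*\ge\tfrac12(\rho/4)^{|V|}|g_V|\ge\tfrac13\big(\rho/(12r)\big)^r\|g\|_\infty.
\]

For an affine function $f$ on an interval, the average of $|f|^{-1/2}$ is at most $3(\max|f|)^{-1/2}$. Indeed, if $f$ runs from $-a$ to $1$ with $0\le a\le1$, the average is $2(1+\sqrt a)/(1+a)\le3$. If $f$ does not change sign and $\max|f|=1$, it is at most $2$. Applying this bound one variable at a time gives $\E_p|P|^{-1/2}\le3^r(P^*)^{-1/2}$. By Markov's inequality, $|P|\ge\delta^29^{-r}P^*$ with probability at least $1-\delta$.
\end{proof}

\section{Failure of Breiman's Algorithm under Correlation}

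We give Breiman's algorithm exact access to the distribution, as in \cite[Section~5]{SZ20} and \cite{BLQT21}. At a node $A$ it draws a uniformly random set of $\mathrm{mtry}$ candidate features. It splits on a candidate, not already fixed in $A$, that maximizes the gain
\[
\Cov(m,x_j\mid A)^2/\Var(x_j\mid A).
\]
Each leaf predicts the conditional mean of $m$. The case $\mathrm{mtry}=d$ is CART.

\begin{theorem}\label{thm:lower}
Let $m(x)=(2x_1-1)(2x_2-1)/2$. There are absolute constants $\rho_0,c>0$ such that for each $\rho\in(0,\rho_0]$ and all large $d$, some $\calD_0$ has the following property with probability $1-o(1)$ over $p$. Grow any number of trees with $\mathrm{mtry}\ge\sqrt d$. Stop or prune each of them in any way that leaves at most $\exp(\rho d^{1/24}/8)$ leaves. Then their average $\bar m$ has $\E(\bar m-m)^2\ge c$, where the expectation is over $x$ and the candidate sets.
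\end{theorem}

On the same instance, Algorithm~\ref{alg:tree} needs $O(\log d)$ samples and returns a tree with four leaves. In the design below, the first split reveals which perturbation was drawn. It unlocks a second split that cancels that perturbation. A large supply of weak features then keeps the tree busy.

\begin{proof}
Put $\eps=d^{-1/12}$ and $\rho'=\rho/(1-\rho)$. For $i=1,2$, write $X_i=2x_i-1$, $Z_i=2z_i-1$ and $\theta_i=2p_i-1$. Then $\E[X_i\mid z]=(1-\rho)Z_i+\rho\theta_i$. We work with $Y=X_1X_2=2m$. Implied constants are absolute, $\rho_0$ is small, and $d$ is large given $\rho$.

\emph{The design.} Take a grid of at most $4/\eps^2$ points $q\in[-1/2,1/2]^2$ such that every point of this square is within $\eps$ of the grid. Let $U\in\{0,1\}$ and $W\in\{\pm1\}$ be independent and uniform, and let
\[
\Prob(Z\mid U,W)=\tfrac14\Big(1+\Big(\frac W8-\frac{1-U}2\Big)Z_1Z_2\Big).
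\]
Given $(U,W,Z)$, draw pairs of bits $(F_q,H_q)$, independently over the grid, with
\begin{align*}
\Prob(F_q=1\mid U,W,Z)&=U\big(\tfrac12+\eps\varphi_q(Z)\big),\qquad\varphi_q(Z)=q_2Z_1+q_1Z_2-\tfrac12\rho'|q|^2Z_1Z_2,\\
\Prob(H_q=1\mid F_q,U,W,Z)&=\frac12+U(2F_q-1)\,\frac{Z_1Z_2/4-\rho'\,q\cdot Z}{2(1+WZ_1Z_2/8)}.
\end{align*}
For each $q$, the vector $z$ contains $J=\lfloor\eps^2d/20\rfloor$ copies of $F_q$ and $J$ copies of $H_q$. Apart from these and $z_1,z_2$, at least $d/2$ coordinates remain. We call them \emph{distractors}. Given all the other variables, they are independent with mean $(1+\sqrt\eps\,W)/2$.

The \emph{ideal} law is obtained by deleting the terms $\eps\varphi_q$. For variables that involve at most two grid points, the true law has density $1+O(\eps)$ with respect to the ideal one. The same is true after conditioning on an event involving only those variables.

\emph{Candidate sets.} Let $q^*$ be a grid point nearest to $\theta$. With probability $1-o(1)$ over $p$, at least $\eps^3J$ copies $j$ of $F_{q^*}$ have $p_j\le1/4+\eps^3$. Call these copies \emph{good}, and fix such a $p$. A candidate set misses a given set of $\Omega(\eps^5d)$ features with probability at most $e^{-c/\eps}$. Follow a random $x$ down the unpruned tree to depth $\eps^{-1/2}$. With probability $1-o(1)$, the root is offered a good copy. With probability $1-o(1)$, each later node on this path is offered an unused distractor and unused copies of $F_q$ and $H_q$, where $q$ is the grid point chosen at the root below. We assume these events.

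\emph{The first split.} Given $U=1$, the pair $Z$ is uniform. So $\E F_q=1/4$, $\E Z_i=0$ and $\E Z_1Z_2=-1/4$. Expanding $\E[Y\mid Z]=\prod_{i}((1-\rho)Z_i+\rho\theta_i)$ gives
\[
g_q:=\Cov(Y,F_q)=\frac{(1-\rho)^2}{16}+\frac{\eps\rho(1-\rho)}4\big(|\theta|^2-|q-\theta|^2\big).
\]
A copy $j$ of $F_q$ thus has gain $(1-\rho)^2g_q^2/\Var(x_j)\ge c$. The other gains are small.
\begin{itemize}
\item Since $\Cov(Y,X_1)=\E X_2-\E Y\,\E X_1$, features $1$ and $2$ have gain $O(\rho^2)$.
\item Ideally $\E[H_q\mid U,W,Z]=1/2$, so copies of $H_q$ have gain $O(\eps^2)$.
\item Distractors have gain $O(\eps)$.
\end{itemize}
The root therefore splits on a copy of some $F_q$. Every such copy has mean $(1-\rho)/4+\rho p_j\in[1/4,1/2]$, hence variance at least $3/16$. A good copy has variance at most $3/16+\rho\eps^3$. Comparing gains gives $g_q\ge g_{q^*}-O(\rho\eps^3)$, and so $|q-\theta|=O(\eps)$. From now on write $F=F_q$ and $H=H_q$.

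\emph{Clean cells.} Call a cell \emph{clean} if it fixes only copies of $F$, copies of $H$, and at most $\eps^{-1/2}$ distractors. Under the ideal law, $W$ is independent of $(U,F,H)$, the bit $H$ is uniform given $(U,F)$, and Bayes' rule gives
\[
\Prob(Z\mid U=1,W,F,H)=\tfrac14\Big(1+\frac W8Z_1Z_2+(2F-1)(2H-1)\Big(\frac{Z_1Z_2}4-\rho'\,q\cdot Z\Big)\Big).
\]
Also $\Prob(U=1\mid F=1)=1$ and $\Prob(U=1\mid F=0)=1/3$. It follows that, ideally,
\begin{equation}\label{eq:Y}
\E[Y\mid F,H,W]=(1-\rho)^2\,W/8+f(F,H),
\end{equation}
where $f(1,1)$, $f(1,0)$, $f(0,1)$ and $f(0,0)$ equal $\frac14$, $-\frac14$, $-\frac5{12}$ and $-\frac14$, up to $O(\rho)$. Moreover, $\E[X_i\mid F,H,W]$ is always $O(\rho)$. It equals $\rho(\theta_i-q_i)=O(\eps)$ when $F=H=1$.

The likelihood of a clean cell $A$ is a function of $(F,H)$ times a function of $W$. So ideally $W$ remains independent of $(F,H)$ given $A$. Each distractor changes the odds of $W$ by a factor $1+O(\sqrt\eps)$, so $\Var(W\mid A)\ge c$. Put $\eta(A)=\Prob((F,H)\ne(1,1)\mid A)$. Returning to the true law, we have the following in every clean cell $A$.
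\begin{enumerate}
\item[(a)] $\Var(Y\mid A)\ge1/2$, because $|\E[Y\mid A]|\le\frac18+\frac5{12}+O(\rho+\eps)$.
\item[(b)] An unused distractor has gain of exact order $\eps$. Its covariance with $Y$ is $\frac12(1-\rho)\sqrt\eps\,\Cov(Y,W\mid A)$, and $\Cov(Y,W\mid A)\ge c$ by \eqref{eq:Y}.
\item[(c)] Features $1$ and $2$ have gain $O((\rho\eta(A)+\eps)^2)$, because $\E[X_i\mid A]=O(\rho\eta(A)+\eps)$.
\item[(d)] If $\Prob(F=0\mid A)\le1/2$, copies of $F_{q'}$ and $H_{q'}$ with $q'\ne q$ have gain $O((\Prob(F=0\mid A)+\eps)^2)$. Indeed, their variances are at least $c$. Ideally, $F_{q'}$ and $H_{q'}$ have means $U/2$ and $1/2$ given $(U,W,Z,F,H)$, and $U=0$ implies $F=0$.
\end{enumerate}

\emph{The second split.} Let $A_1$ be the child of the root in which the chosen feature equals $1$. Then $\Prob(F=0\mid A_1)=O(\rho)$. By \eqref{eq:Y}, $\Cov(Y,H\mid A_1)=1/8+O(\rho+\eps)$, so copies of $H$ have gain at least $c$. An unused copy of $F$ has covariance $O(\rho)$ with $Y$ and variance at least $\kappa$, so its gain is $O(\rho)$. By (b)--(d), all other gains are $O(\rho^2+\eps)$. Thus $A_1$ is split on a copy of $H$. The child $A_2$ in which that copy equals $1$ has $\Prob(A_2)\ge c$ and $\eta(A_2)=O(\rho)$.

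\emph{Later splits.} We claim that, for a small absolute constant $\eta_0$, a clean node $A$ with $\eta=\eta(A)\le\eta_0$ is split on a distractor or on a copy of $F$ or $H$. By (c) and (d), every other feature has gain at most $C(\eta^2+\eps^2)$.

Choose $G\in\{F,H\}$ with $\Prob(G=0\mid A)\ge\eta/2$. Ideally, the mean of $f(F,H)$ in $A$ is at least $1/4-O(\rho+\eta_0)$ given $G=1$, and at most $-1/4+O(\rho)$ given $G=0$. Hence $\Cov(Y,G\mid A)\ge c\eta-O(\eps)$. An unused copy $j$ of $G$ has $\Var(x_j\mid A)\le\Prob(x_j=0\mid A)\le\eta+\rho$.

So there is an absolute $C_1\ge1$ such that, when $\eta\ge C_1\eps$, this copy has gain at least $c\eta^2/(\eta_0+\rho_0)$. That exceeds $2C\eta^2$ if $\eta_0$ and $\rho_0$ are small. When $\eta<C_1\eps$, the other gains are $O(\eps^2)$ and a distractor beats them by (b). This proves the claim.

\emph{Conclusion.} Decrease $\rho_0$ so that $\eta(A_2)\le\eta_0/2$. Given the unpruned tree and $x\in A_2$, the values of $\eta$ along the path of $x$ form a nonnegative martingale. By the maximal inequality they stay at most $\eta_0$ with probability at least $1/2$. Hence, with probability at least $c$, every node on the path of $x$ is clean up to depth $\eps^{-1/2}=d^{1/24}$.

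By Lemma~\ref{lem:basic}, a leaf of greater depth has probability at most $\exp(-\rho d^{1/24}/4)$. All such leaves together have probability $o(1)$. So $x$ falls in a clean leaf with probability at least $c$, and by (a) each tree has expected squared error at least $c$.

Finally, a tree $Y_b=\E[Y\mid\text{leaf}]$ satisfies $\E[(Y-Y_b)Y]=\E(Y-Y_b)^2$. The average $\bar Y$ of the trees therefore has $\E[(Y-\bar Y)Y]\ge c$. Cauchy--Schwarz gives $\E(Y-\bar Y)^2\ge c^2$.
\end{proof}

\appendix

\section{Proofs for the Screening Algorithm}

\begin{lemma}\label{lem:path}
Suppose that $\Var(m)\le1$ and that all entries of $\hat h-h$ and $\hat\Sigma-\Sigma$ are at most $\eta=\kappa/(20T)$ in absolute value. Then the path of Algorithm~\ref{alg:screen} is admissible.
\end{lemma}
\begin{proof}
For the analysis, run one extra round. Put $\mathcal E_t=\Var(m-w_t\cdot x)$, $a_t=h-\Sigma w_t$ and $\Delta_t=\|\hat a_t-a_t\|_\infty$. Let $j$ be the feature chosen in round $t$, let $G_t$ be its gain, and let $\vartheta=\nu\hat a_{t,j}/\hat\Sigma_{jj}$ be the step. Since $\hat\Sigma_{jj}\ge\frac45\Sigma_{jj}\ge\frac45\kappa$,
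\[
\vartheta\hat a_{t,j}=\nu G_t,\qquad\vartheta^2\Sigma_{jj}\le\tfrac54\nu G_t,\qquad2|\vartheta|\Delta_t\le\tfrac14\nu G_t+5\Delta_t^2/\kappa.
\]
Therefore
\begin{equation}\label{eq:descent}
\mathcal E_{t+1}=\mathcal E_t-2\vartheta a_{t,j}+\vartheta^2\Sigma_{jj}\le\mathcal E_t-\tfrac12\nu G_t+5\Delta_t^2/\kappa.
\end{equation}
The vector $w_t$ has at most $t$ nonzero entries. If $t\le T$ and $\mathcal E_t\le2$, then $\Var(w_t\cdot x)\le(1+\sqrt2)^2\le6$, and so $\|w_t\|_1\le\sqrt{6T/\kappa}$. In that case
\[
\Delta_t^2\le\eta^2(1+\|w_t\|_1)^2\le24T\eta^2/\kappa=0.06\,\kappa/T.
\]
The last term of \eqref{eq:descent} is then at most $0.3/T$. As $\mathcal E_0\le1$, induction gives $\mathcal E_t\le2$ for all $t\le T+1$.

Summing \eqref{eq:descent} gives $\sum_{t\le T}G_t\le4/\nu$. The greedy rule and $\hat\Sigma_{kk}\le1/4$ give $\|\hat a_t\|_\infty^2\le G_t/4$. Hence
\[
\sum_{t\le T}\|a_t\|_\infty^2\le2/\nu+2\sum_{t\le T}\Delta_t^2\le3/\nu.\qedhere
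\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:screen}]
Apply Hoeffding's inequality to the first and second moments. With probability at least $1-\zeta$, all entries of $\hat h-h$ and $\hat\Sigma-\Sigma$ are at most $C\sqrt{\log(d/\zeta)/n}\le\min\{s,1\}\,\kappa/(20T)$ in absolute value. Dividing the responses by $s$ divides the path by $s$ and leaves the output unchanged. After this rescaling, Lemma~\ref{lem:path} shows that the path is admissible.

Condition on $p_{-i}$, which determines $\tau_i(m)$ and $\Gamma_i$. If the hypotheses on these two quantities hold, Theorem~\ref{thm:pop} shows that $p_i$ is bad with probability at most $\delta$. When $p_i$ is not bad, $I_i\ge\gamma^2/4$. By \eqref{eq:norms}, at most $24/(\kappa\gamma^2)\le K$ features have importance this large. So $i$ is returned.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{app:main}

Put $\mu=(\rho/4)^r$ and $e^2=\E(m-m^*)^2$. Define the detection threshold $\beta^*$ by
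\[
(\beta^*)^2=Q^{C_1}\big(e^2+M^4\log(d/\zeta)/n\big),
\]
where $C_1$ is a large absolute constant. We may assume $\beta^*\le1$, since otherwise the theorem follows from $|\hat m-m|\le3/2$. In particular, $n\mu\ge Cr\log(d/\zeta)$.

\subsection{Bounding the Variance}

\begin{lemma}\label{lem:select}
Let $L_0$ be the training mean squared error of $m$. With probability at least $1-\zeta/2$, for all $S$ with $|S|\le r$, every cell $A$ of $S$ contains at least $n\Prob(A)/2$ samples, and
\[
|L_n(S)-L_0-\bar L(S)|\le\tfrac12\bar L(S)+\Lambda,\qquad\E_x\big(m_n(x;S)-m(x)\big)^2\le\bar L(S)+2\Lambda.
\]
\end{lemma}
\begin{proof}
There are at most $(2d+1)^r$ such cells, each of probability at least $\mu$. A Chernoff bound gives the claim on the counts $N_A$.

Given which samples fall in $A$, their responses are independent with mean $m_S(A)$. By Hoeffding's inequality, their average $\bar y_A$ satisfies $N_A(\bar y_A-m_S(A))^2\le Cr\log(d/\zeta)$ for all these cells. Thus the empirical squared distance between $m_n(\cdot\,;S)$ and $m_S$ is at most $\Lambda/2$ when $C_0$ is large. By the claim on the counts, the population squared distance is at most $\Lambda$. Pythagoras' identity gives the second inequality. It also shows that $L_n(S)$ is within $\Lambda/2$ of the training error of $m_S$.

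The variable $(y-m_S)^2-(y-m)^2$ has mean $\bar L(S)$ and is bounded in absolute value by $3|m-m_S|\le3$. Its second moment is therefore at most $9\bar L(S)$. By Bernstein's inequality, its empirical mean is within $\bar L(S)/2+\Lambda/2$ of $\bar L(S)$ for all $S$.
\end{proof}

On this event, comparing $\hat S$ with any proposed set $S^*$ gives
\begin{equation}\label{eq:oracle}
\tfrac12\bar L(\hat S)+3\Lambda|\hat S|\le\tfrac32\bar L(S^*)+2\Lambda+3\Lambda|S^*|.
\end{equation}

\subsection{Bounding the Bias}

Order the relevant features of $m^*$ as $i_1,i_2,\dots$ so that $\beta_k:=\beta_{i_k}(m^*)$ is non-increasing. Let $S_k=\{i_1,\dots,i_k\}$. Let $A_k$ be a cell of $S_{k-1}$ that contains a maximizer of $|\partial_{i_k}m^*|$. These objects depend on neither $p$ nor the sample. Put
\[
\tau_1=\frac13\Big(\frac\delta{2r}\Big)^2\Big(\frac\rho{108r}\Big)^r.
\]
For each $k$, condition on $p_{S_{k-1}}$ and apply two results to the design given $A_k$, as Lemma~\ref{lem:basic} allows. Each is used with failure probability $\delta/(2r)$.
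\begin{itemize}
\item Lemma~\ref{lem:anti} gives $|\E[\partial_{i_k}m^*\mid A_k]|\ge\tau_1\beta_k$.
\item Theorem~\ref{thm:screen} is applied to the restriction of $m$ and the feature $i_k$, with $s=2r\beta_k$ and $\tau_0=\tau_1/(4r)$.
\end{itemize}
All these statements hold together with probability at least $1-\delta$ over $p$. Fix such a $p$. The numbers $1/\mu$, $1/\tau_1$ and $\Theta$ are $Q^{O(1)}$. So for large $C_0$, our choice of $K$ and condition \eqref{eq:M} meet the requirements of Theorem~\ref{thm:screen}.

Consider $k$ with $\beta_k\ge\beta^*$. For large $C_1$ we have $\beta_k\ge8e/(\rho\tau_1\sqrt\mu)$. On $A_k$ the range of $m^*$ is at most $r\beta_k$, and $\E[(m-m^*)^2\mid A_k]\le e^2/\mu\le\beta_k^2$. Hence $\Var(m\mid A_k)\le s^2$. By the first part of Lemma~\ref{lem:basic},
\[
\big|\E[\partial_{i_k}(m-m^*)\mid A_k]\big|\le\frac4\rho\,\E\big[|m-m^*|\;\big|\;A_k\big]\le\frac{4e}{\rho\sqrt\mu}\le\frac{\tau_1\beta_k}2.
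\]
The average effect of $i_k$ on $m$ in $A_k$ is thus at least $\tau_1\beta_k/2=\tau_0s$ in absolute value.

Given which samples fall in $A_k$, they are independent draws from the conditional design. Since $\min\{s,1\}\ge\beta^*$, a sample of size $n\mu/2$ suffices for Theorem~\ref{thm:screen} with failure probability $\zeta/(2r)$, again for large $C_1$. So with probability at least $1-\zeta$, the event of Lemma~\ref{lem:select} holds and screening in $A_k$ returns $i_k$ for every $k$ with $\beta_k\ge\beta^*$. By induction on $k$, Algorithm~\ref{alg:tree} then proposes
\[
S^*=\{i_k:\beta_k\ge\beta^*\}.
\]
Setting the coordinates outside $S^*$ to zero changes $m^*$ by at most $r\beta^*$. Hence $\bar L(S^*)\le2e^2+2r^2(\beta^*)^2$. By Lemma~\ref{lem:select} and \eqref{eq:oracle},
\[
\E_x(\hat m-m)^2\le3\bar L(S^*)+12r\Lambda\le Q^C\big(e^2+M^4\log(d/\zeta)/n\big).
\]

For the running time, note that $|\calS_k|\le(2^rK)^k$. The cells of a set $S$ partition the sample, so screening all of them costs $O(M^2nd)$ operations. \qed

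\section{Proof of Asymptotic Normality}\label{app:normal}

We prove Theorem~\ref{thm:normal}. Here $e=0$, and we take the constant in $b_n$ large enough.

The function $\hat m-m$ depends on at most $2r$ coordinates, and each cell of those coordinates has probability at least $\mu^2$. So $\max_x(\hat m-m)^2\le\mu^{-2}\,\E_x(\hat m-m)^2$, and the first part follows from Theorem~\ref{thm:main}.

For the second part, the hypothesis gives $\beta^*\le b_n\le\beta_i(m)\le1$ for all $i\in R$. On the event of Appendix~\ref{app:main} we then have $S^*=R$ and $\bar L(S^*)=0$. Now \eqref{eq:oracle} gives $|\hat S|\le|R|$ and $\bar L(\hat S)\le10r\Lambda$. Suppose that some $i\in R$ is missing from $\hat S$. Then $\max_x|m-m_{\hat S}|\ge\beta_i(m)/2$, and so $\bar L(\hat S)\ge\mu^2b_n^2/4>10r\Lambda$, a contradiction. Hence $\hat S=R$ with probability at least $1-\zeta$.

When $\hat S=R$, the error $\hat m(x)-m(x)$ is the average of the noise variables in the cell of $R$ containing $x$. The number $N$ of samples in this fixed cell is at least $n\mu/2$ with probability at least $1-\zeta$. Given the features, these noise variables are independent with $\E|\xi|^3\le\sigma^2/2$. By the Berry--Esseen theorem, the distribution function of their standardized average is within $C/(\sigma\sqrt N)$ of $\Phi$. Adding the two exceptional probabilities completes the proof. \qed

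\end{document}
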